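\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{assump}[1]
 {\renewcommand\theassumption{#1}\begin{assumption}}{\end{assumption}}

\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exit times of Markov chains from cones]
{A short proof of the exit time asymptotics for Markov chains in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denisov and Zhang on the exit time
from a cone of a Markov chain with centred, standardised increments.
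An explicit superharmonic function shows that the errors of the Brownian
approximation are summable. This one estimate yields both the harmonic
function of the killed chain and the conditional limit theorem.
We use no Green function bounds, large deviation inequalities, couplings
or functional limit theorems.
\end{abstract}

\maketitle

\section{Introduction, assumptions and main results}

\subsection{Introduction}

Let $X=(X(n))_{n\ge0}$ be a time-homogeneous Markov chain in $\R^d$, $d\ge1$.
Fix a domain $\Sigma$ of the unit sphere, and put
\[
K=\{r\sigma: r>0,\ \sigma\in\Sigma\},\qquad
\tau=\inf\{n\ge1: X(n)\notin K\}.
\]
We study the tail of $\tau$ and the position of the chain on the event
$\{\tau>n\}$.

For random walks these questions were answered by Denisov and Wachtel
\cite{DW15,DW19,DW24}. They construct a harmonic function $V$ for the killed
walk and then transfer the Brownian asymptotics by a strong coupling.
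Denisov and Zhang \cite{DZ} extended the results to Markov chains, with the
functional central limit theorem in place of the coupling. Their proof has
three long parts. The first, adapted from \cite{DW24}, builds a
supermartingale from a Green potential, and needs pointwise bounds for the
Green function of $K$ and for the derivatives of the potential. The second
estimates survival near the boundary by means of auxiliary cones. The third
controls the paths that end far from the origin, by a dyadic recursion and
the Fuk--Nagaev inequality. The Green function method is also the basis of
\cite{DFZ}. A simplified account for the half-line is given in \cite{DW26}.

We replace these three parts as follows. The supermartingale comes from an
explicit formula, \eqref{eq:U} below, whose Laplacian is computed in a few
lines. Near the boundary we need only that the chain is killed with
probability bounded away from zero. The third part is no longer needed.
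The Taylor estimate that produces $V$ applies equally to solutions of the
heat equation, and gives the limit theorem for compactly supported test
functions. The limit has exactly the total mass prescribed by $V$, so no
mass can escape to infinity.

Several ideas are borrowed. The plan of summing one-step errors against a
supermartingale shifted into the cone is from \cite{DW24}, and the recursion
in Section~\ref{sec:upper} is a variant of the one in \cite[Section~4]{DZ}.
Explicit superharmonic functions for walks in cones go back to McConnell
\cite{McC} and Varopoulos \cite{Var}, who also compared discrete and
continuous heat kernels. Telescoping along a solution of the heat equation is
the classical method of Lindeberg \cite{Lin} and Petrovsky, see \cite{Khi}.
Lemmas~\ref{lem:bm} and~\ref{lem:grad} are known facts about Brownian motion
and harmonic functions, and we prove them for completeness.

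\subsection{Assumptions and main results}

Let $u$ be the positive harmonic function in $K$ that vanishes on
$\partial K$. It is unique up to a factor and homogeneous of some degree
$p>0$, see \cite{BS}. If $d=1$ then $p=1$, and if $d=2$ then $p\ge1/2$,
since $\pi/p$ is the opening angle. Write
$\delta(x)=\operatorname{dist}(x,\partial K)$ and $\xi=X(1)-X(0)$.
The notation $f\asymp g$ means that $f/g$ lies between two positive constants.
The assumptions, and their labels, are those of \cite{DZ}.

\begin{assump}{(G)}
The cone is Lipschitz. It is star-like: for some $x_0\in\Sigma$ we have
$x_0+K\subset K$ and $a:=\operatorname{dist}(x_0+K,\partial K)>0$. Moreover,
\[
u(x)\asymp|x|^{p-1}\delta(x),\qquad x\in K.
\]
\end{assump}

\begin{assump}{(SM)}
There is a positive random variable $Y$ with $\pr_x(|\xi|>t)\le\pr(Y>t)$ for
all $x\in K$ and $t\ge0$. It satisfies $\e Y^p<\infty$ if $p>2$, and
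$\e[Y^2\log(1+Y)]<\infty$ if $p\le2$.
\end{assump}

\begin{assump}{(M2)}
Under every $\pr_x$, $x\in K$, the vector $\xi$ has mean zero and identity
covariance matrix.
\end{assump}

\begin{remark}
In \cite{DZ} the zero mean is stated in the text around (M2). The logarithmic
moment is displayed there for $p=2$, and is used in the proofs for all $p\le2$,
as in \cite{DW24}.
\end{remark}

Errors will be measured against the function
\[
w(x)=u(x+x_0),\qquad x\in K.
\]

\begin{theorem}\label{thm:V}
Assume (G), (SM) and (M2). For every $x\in K$ the limit
\[
V(x)=\lim_{n\to\infty}\e_x[u(X(n));\tau>n]
\]
exists, and $0\le V(x)\le Cw(x)$ and $V(x)=\e_x[V(X(1));\tau>1]$.
Furthermore, $V(x)\sim u(x)$ as $\delta(x)\to\infty$, and
\[
\sup_{x\in K}\frac{|\e_x[u(X(n));\tau>n]-V(x)|}{w(x)}\to0,\qquad n\to\infty.
\]
\end{theorem}

Define a measure $\mu$ on $K$ and a constant $\varkappa$ by
\[
\mu(dz)=\frac{u(z)e^{-|z|^2/2}\,dz}{\int_Ku(y)^2e^{-|y|^2/2}\,dy},
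\qquad \varkappa=\mu(K).
\]
We write $\mu(\varphi)=\int\varphi\,d\mu$, so that $\mu(u)=1$.
The symbol $o(w(x))$ always refers to the joint limit $n\to\infty$,
$|x|/\sqrt n\to0$. In other words, it is uniform in $|x|=o(\sqrt n)$.
The main result is the following.

\begin{theorem}\label{thm:tau}
Assume (G), (SM) and (M2), and let $p\ge1$.
\begin{enumerate}[(i)]
\item For all $x\in K$ and $n\ge1$,
\[
\pr_x(\tau>n)\le C\,u(x+x_0)\,n^{-p/2}.
\]
\item We have
\[
n^{p/2}\pr_x(\tau>n)=\varkappa V(x)+o(w(x)).
\]
\item For every Borel set $D\subset K$ whose boundary has Lebesgue measure zero,
\[
n^{p/2}\pr_x\big(X(n)/\sqrt n\in D,\ \tau>n\big)=\mu(D)V(x)+o(w(x)).
\]
\end{enumerate}
Consequently, for every $\eta>0$, uniformly in $x$ with $|x|=o(\sqrt n)$ and
$V(x)\ge\eta w(x)$,
\begin{equation}\label{eq:ratio}
\pr_x(\tau>n)\sim\varkappa\frac{V(x)}{n^{p/2}},\qquad
\pr_x\Big(\frac{X(n)}{\sqrt n}\in D\Bigm|\tau>n\Big)\to\frac{\mu(D)}{\varkappa}.
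\end{equation}
\end{theorem}

\begin{remark}\label{rem:form}
The relations \eqref{eq:ratio} cover every fixed $x$ with $V(x)>0$. They also
hold uniformly over all $|x|=o(\sqrt n)$ outside a boundary strip of fixed width.
In \cite{DZ} they are stated with no lower bound on $V$ and for all compact $D$.
In that generality they are false, as we show in Section~\ref{sec:examples}.
The estimates in \cite[Section~6]{DZ} have additive errors relative to a shift
of $u$, just as (ii) and (iii) do.

The existence of $V$ is also asserted in \cite{DZ} under a condition (M1),
which restricts the drift and covariance only as $\delta(x)\to\infty$. That
condition is insufficient (Section~\ref{sec:examples} again), and the tail
asymptotics need $V$ only under (M2). Finally, the uniform convergence in
Theorem~\ref{thm:V} is normalised in \cite{DZ} by $1+u$ on a growing ball.
We work on the whole cone and normalise by $w$, which is comparable to $u$
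except in the strip $\{\delta<1\}$.
\end{remark}

Section~\ref{sec:prelim} contains the analytic estimates and the one-step
error bound. Theorem~\ref{thm:V} is proved in Section~\ref{sec:harmonic},
and Theorem~\ref{thm:tau} in Sections~\ref{sec:upper} and~\ref{sec:limit}.

\section{Preliminary estimates}\label{sec:prelim}

Functions on $K$ are extended by zero to $\R^d$. We put $q=\max(p,2)$ and
\[
QF(x)=\e_x[F(X(1));\tau>1],\quad\text{so that}\quad
Q^nF(x)=\e_x[F(X(n));\tau>n].
\]
The positive constants $c,C$ do not depend on space or time variables.
Transitions from points outside $K$ do not affect the killed chain, so we may
assume that (SM) and (M2) hold at every point of $\R^d$.

\subsection{Estimates for the harmonic function and the heat semigroup}

Let $B(x,r)$ denote the open ball. By (G) and scaling,
\begin{equation}\label{eq:star}
K+B(tx_0,at)\subset K,\qquad t>0.
\end{equation}
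Together with $\delta(y)\le|y|$ this gives, for $x\in K$ and $t\ge0$,
\begin{equation}\label{eq:shift}
\delta(x)+at\le\delta(x+tx_0)\le\delta(x)+t,\qquad |x+tx_0|\asymp|x|+t.
\end{equation}
Hence $u(x+Rx_0)\asymp w(x)\asymp(1+|x|)^{p-1}(1+\delta(x))$ for each fixed
$R>0$. In particular $u\le Cw$ on $K$, and $u\asymp w$ on $\{\delta\ge1\}$.
Note also that $u\asymp u(x)$ and $\delta\asymp\delta(x)$ on $B(x,\delta(x)/2)$.

For $x\in K$ and $z\in\R^d$,
\begin{equation}\label{eq:growth}
u(x+z)\le Cu(x)\Big(1+\frac{|z|}{\delta(x)}\Big)^q,\qquad
w(x+z)\le Cw(x)(1+|z|)^q.
\end{equation}
For $|z|\le|x|/2$ the first bound follows from (G) and
$\delta(x+z)\le\delta(x)+|z|$. For $|z|>|x|/2$ use
$u(x+z)\le C|z|^p\le C|x|^{p-q}|z|^q$ and
$|x|^{p-q}\le|x|^{p-1}\delta(x)^{1-q}$. The second bound is the first one at
the point $x+x_0$. It implies that $Qw\le Cw$.

Since $u$ is harmonic and homogeneous, with $r=|x|$ we have
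\begin{equation}\label{eq:radial}
\Delta\big(uf(r)\big)=u\Big(f''(r)+\frac{d-1+2p}{r}f'(r)\Big).
\end{equation}

For $s\in[1,\infty]$ put $\delta_s=\min(\delta,s)$.

\begin{lemma}\label{lem:interior}
If $F\in C^\infty(K)$ satisfies
\begin{equation}\label{eq:class}
|F|\le u\quad\text{and}\quad|\Delta^kF|\le s^{-2k}u,\quad k=1,2,3,
\end{equation}
then $|D^jF|\le Cu\,\delta_s^{-j}$ for $j\le3$. In particular,
$|D^ju|\le Cu\,\delta^{-j}$.
\end{lemma}

\begin{proof}
The interior gradient estimate \cite[Section~3.4]{GT} states that
\[
r|\nabla f(x)|\le C\sup_{B(x,r)}\big(|f|+r^2|\Delta f|\big).
\]
Taking $r=\delta_s(x)/2$, we obtain by induction on $j$ that
$|D^j\Delta^kF|\le Cu\,\delta_s^{-j-2k}$ for $j+k\le3$.
\end{proof}

Let $T_t$ be the semigroup of Brownian motion killed on leaving $K$. It is
symmetric, and $T_tu\le u$ because $u$ is positive and harmonic. For
$\varphi\in C_c^\infty(K)$ we have
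$\partial_tT_t\varphi=\frac12\Delta T_t\varphi=\frac12T_t\Delta\varphi$.
Each $|\Delta^k\varphi|$ is at most a multiple of $u$. Therefore
\begin{equation}\label{eq:heat}
|\Delta^kT_t\varphi|\le Cu,\qquad t\ge0,\quad 0\le k\le3.
\end{equation}

The next lemma is the usual Brownian asymptotics, compare \cite{BS,DW15}.

\begin{lemma}\label{lem:bm}
If $\varphi\in C_c^\infty(K)$, then $T_1\varphi(x)/u(x)\to\mu(\varphi)$ as
$x\to0$ in $K$.
\end{lemma}

\begin{proof}
Let $h=T_1\varphi$, and let $h_r$ be the harmonic function in $K\cap B(0,r)$
with the same boundary values as $h$. Since $\Delta(|x|^2u)=(2d+4p)u$,
\eqref{eq:heat} and the maximum principle give
\[
|h_r|\le Cu,\qquad |h-h_r|\le C(r^2-|x|^2)u,
\]
with $C$ independent of $r$. By the boundary Harnack principle \cite{JK}, if
two positive harmonic functions in a Lipschitz domain vanish continuously on
the boundary near a boundary point, then their ratio has a finite limit at
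that point. Applied to $h_r+2Cu$ and $u$, this shows that $h_r/u$ has a limit
at $0$. As $r$ is arbitrary, $h/u$ has a limit $\lambda$ at $0$.

By \eqref{eq:radial}, $\Gamma_t(x)=t^{-p-d/2}u(x)e^{-|x|^2/2t}$ solves the heat
equation in $K$. It is bounded for $t$ away from $0$ and vanishes on
$\partial K$, so $T_1\Gamma_t=\Gamma_{1+t}$. By symmetry,
$\int h\Gamma_t=\int\varphi\Gamma_{1+t}$. The measures $u\Gamma_t\,dx$ all have
the same mass, and they concentrate at $0$ as $t\to0$. Hence
$\lambda\int u\Gamma_1=\int\varphi\Gamma_1$, that is, $\lambda=\mu(\varphi)$.
\end{proof}

The following bound is familiar from free boundary theory, see \cite{Caf}.

\begin{lemma}\label{lem:grad}
We have $|\nabla u(x)|\ge c|x|^{p-1}$ for all $x\in K$.
\end{lemma}

\begin{proof}
Let $x\in K$ and $y=tx_0$ with $t>0$. Take a non-zero $\varphi\ge0$ in
$C_c^\infty(K)$. Since $K+\eps y\subset K$, translating the Brownian path
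gives, for small $\eps$,
\[
T_1\varphi(\eps x)\le T_1[\varphi(\cdot-\eps y)](\eps x+\eps y)
\le T_1\varphi(\eps x+\eps y)+C\eps\,u(\eps x+\eps y).
\]
Divide by $\eps^p$ and let $\eps\to0$. Lemma~\ref{lem:bm} yields
$u(x)\le u(x+y)$. Thus the harmonic function $v=x_0\cdot\nabla u$ is
non-negative, and so $|\nabla v|\le d\,v/\delta$. By \eqref{eq:shift} it
follows that $v(x+tx_0)\le e^{dt/\delta(x)}v(x)$.

For $M\ge1$, (G) and \eqref{eq:shift} give
$u(x+M\delta(x)x_0)\ge cM^{\min(p,1)}u(x)$. Fix $M$ so that the right side is
at least $2u(x)$. Then
\[
u(x)\le\int_0^{M\delta(x)}v(x+tx_0)\,dt\le Me^{dM}\delta(x)v(x),
\]
and (G) completes the proof.
\end{proof}

\subsection{Estimates for the error term}

Let $\Phi(t)=t^3$ for $0\le t\le1$ and $\Phi(t)=t^q$ for $t>1$, and put
$\gamma_0(t)=t^2\,\e\Phi(Y/t)$. By (SM),
\[
\int_1^\infty\gamma_0(t)\frac{dt}t
=\e\Big[Y^2\int_0^Y\frac{\Phi(s)}{s^3}\,ds\Big]<\infty.
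\]
As in \cite{DW24}, we pass to a regular majorant.

\begin{lemma}\label{lem:gamma}
There is a smooth bounded function $\gamma>0$ on $(0,\infty)$ with
\[
\int_0^\infty\gamma(t)\frac{dt}t<\infty,\qquad
t|\gamma'|\le\frac\gamma2,\qquad t^2|\gamma''|\le C\gamma,
\]
such that $\gamma_0\le C\gamma$ on $[1,\infty)$, and $\gamma(t)\to0$ and
$\gamma_0(t)/\gamma(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $I(t)=\int_t^\infty\gamma_0(s)\,ds/s$ and
\[
\gamma(t)=\int_1^\infty\frac{\sqrt{st}}{s+t}\,
\frac{\gamma_0(s)}{\sqrt{I(s)}}\,\frac{ds}s .
\]
The measure $\gamma_0(s)I(s)^{-1/2}ds/s$ has finite mass $2\sqrt{I(1)}$.
As a function of $t$, the kernel $\sqrt{st}/(s+t)$ is at most $1/2$, tends to
$0$, has integral $\pi$ against $dt/t$, and satisfies both derivative bounds.
Finally, $\gamma_0(s)\ge c\gamma_0(t)$ for $t\le s\le2t$, so
$\gamma(t)\ge c\gamma_0(t)/\sqrt{I(t)}$ for $t\ge1$.
\end{proof}

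The bound on $\gamma'$ implies that
\begin{equation}\label{eq:slow}
\gamma(s)/\gamma(t)\le\max(s/t,t/s)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $F\in C^3(K)$ satisfy $|D^jF|\le u\,\delta_s^{-j}$ for $0\le j\le3$.
Then, for all $x,y\in K$ and with $\ell=\delta_s(y)$,
\[
\big|\e_xF(y+\xi)-F(y)-\tfrac12\Delta F(y)\big|
\le Cu(y)\frac{\gamma_0(\ell)}{\ell^2}.
\]
\end{lemma}

\begin{proof}
Consider the difference between $F(y+z)$ and the second order Taylor
polynomial of $F$ at $y$. Its modulus is at most $Cu(y)\Phi(|z|/\ell)$. This
follows from Taylor's formula if $|z|<\ell/2$, and from \eqref{eq:growth} and
a termwise bound otherwise. Put $z=\xi$ and take expectations. By (M2) the
polynomial has mean $F(y)+\frac12\Delta F(y)$. Since $\Phi$ increases, (SM)
gives $\e_x\Phi(|\xi|/\ell)\le\e\Phi(Y/\ell)$.
\end{proof}

Define
\[
\beta(x)=w(x)\frac{\gamma(1+\delta(x))}{(1+\delta(x))^2}.
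\]
Then $\beta\asymp u\gamma(\delta)/\delta^2$ on $\{\delta\ge1\}$, and
$\beta\asymp w$ on each strip $\{\delta\le t\}$.

\begin{corollary}\label{cor:error}
If $F$ satisfies \eqref{eq:class}, then everywhere in $K$
\[
\big|QF-F-\tfrac12\Delta F\big|\le C\beta+Cu\,\gamma(s)/s^2.
\]
In particular, $|Qu-u|\le C\beta$.
\end{corollary}

\begin{proof}
Where $\delta\ge1$, apply Lemma~\ref{lem:interior} and Lemma~\ref{lem:taylor}
with $y=x$. Where $\delta<1$, each term on the left is bounded by
$Cw\le C\beta$. For $F=u$ take $s=\infty$.
\end{proof}

\section{Construction of the harmonic function}\label{sec:harmonic}

\subsection{An explicit superharmonic function}

Put
\[
\rho(x)=\frac{u(x)}{|x|^{p-1}}\asymp\delta(x),\qquad
g(t)=\int_t^\infty\gamma(s)\frac{ds}s .
\]
The function $g$ is bounded and decreases to $0$. For a constant $A>0$ let
\begin{equation}\label{eq:U}
U(x)=u(x)\big(g(\rho(x))+Ag(|x|)\big).
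\end{equation}
The first term will be strictly superharmonic near the boundary. The second
takes over in the rest of the cone.

\begin{lemma}\label{lem:U}
If $A$ is large enough, then in $K$
\[
\Delta U\le-c\,u\frac{\gamma(\delta)}{\delta^2},\qquad
|D^jU|\le Cu\,\delta^{-j},\quad0\le j\le3.
\]
\end{lemma}

\begin{proof}
Write $r=|x|$. For $j\le3$ we have $|D^j\rho|\le C\rho\,\delta^{-j}$ by
Lemma~\ref{lem:interior}, and also $|D^jr|\le Cr\delta^{-j}$ and
$t^j|g^{(j)}(t)|\le C$. The chain and product rules give the bounds on $D^jU$.

Let $b=r^{p-1}$ and $\psi(t)=tg(t)$, so that $u=b\rho$ and
$ug(\rho)=b\psi(\rho)$. Since $\Delta(b\rho)=0$,
\[
\Delta\big(b\psi(\rho)\big)
=b\psi''(\rho)|\nabla\rho|^2+\big(\psi(\rho)-\rho\psi'(\rho)\big)\Delta b.
\]
Here $\psi''=-\gamma/t-\gamma'\le-\gamma/(2t)$, $\psi-t\psi'=t\gamma$ and
$|\Delta b|\le Cb/r^2$. Next, $d-2+2p\ge1$, so \eqref{eq:radial} gives
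\[
\Delta\big(ug(r)\big)=-\frac u{r^2}\big((d-2+2p)\gamma(r)+r\gamma'(r)\big)
\le-\frac{u\gamma(r)}{2r^2}.
\]
The ratio $\sigma=\rho/r$ is bounded, and so
$\gamma(r)\ge c\sigma^{1/2}\gamma(\rho)$ by \eqref{eq:slow}. Altogether,
\[
\Delta U\le\frac{u\gamma(\rho)}{\rho^2}
\Big(-\frac12|\nabla\rho|^2+C\sigma^2-cA\sigma^{5/2}\Big),
\]
with $c,C$ independent of $A$. By Lemma~\ref{lem:grad},
$|\nabla\rho|\ge|\nabla u|/b-|p-1|\sigma\ge c-C\sigma$. Hence there is
$\sigma_0>0$ such that, for $\sigma\le\sigma_0$, the first two terms in the
bracket sum to at most a negative constant. For $\sigma>\sigma_0$ the bracket
is at most $-1$ once $A$ is large. It remains to use $\rho\asymp\delta$ and
\eqref{eq:slow}.
\end{proof}

\subsection{Summation of the errors}

The next lemma is the key estimate. Put $G_m=\sum_{k\ge m}Q^k\beta$.

\begin{lemma}\label{lem:sum}
\begin{enumerate}[(a)]
\item $G_0\le Cw$, and $G_0(x)/w(x)\to0$ as $\delta(x)\to\infty$.
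\item $Q^nu\le Cw$ for all $n$.
\item $\eta_m:=\sup_KG_m/w\to0$ as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in K$ put $y=x+Rx_0$ and $L(x)=U(y)$. Since $U\ge0$,
Lemmas~\ref{lem:taylor} and~\ref{lem:U} give
\[
QL(x)\le\e_xU(y+\xi)
\le L(x)-\frac{u(y)}{\delta(y)^2}
\big(c\gamma(\delta(y))-C\gamma_0(\delta(y))\big).
\]
As $\delta(y)\ge aR$ and $\gamma_0=o(\gamma)$, we can fix $R$ so large that
the bracket is at least $c\gamma(\delta(y))/2$. By \eqref{eq:shift} and
\eqref{eq:slow} we then have $QL\le L-c\beta$. Apply $Q^k$ and sum over
$k\ge m$ to get
\[
G_m\le CQ^mL.
\]
By \eqref{eq:U}, $L\le Cw$, and $L/w\to0$ as $\delta\to\infty$. This proves (a).

Corollary~\ref{cor:error} gives $|Q^nu-u|\le CG_0$, which proves (b).

For every $\eps>0$ there is $C_\eps$ with $L\le\eps u+C_\eps\beta$. Indeed,
the first term suffices for large $\delta$, and the second in the remaining
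strip. Since $Q^kL$ decreases in $k$, (a) and (b) yield
\[
Q^mL\le\frac1m\sum_{k<m}Q^kL\le C\Big(\eps+\frac{C_\eps}m\Big)w.
\]
This proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:V}}

We have $|Q^{k+1}u-Q^ku|\le CQ^k\beta$. So $Q^nu$ converges to a limit
$V\ge0$, and
\begin{equation}\label{eq:V}
|V-Q^mu|\le CG_m\le C\eta_mw,\qquad m\ge0.
\end{equation}
This gives the uniform convergence. For $m=0$ it gives $V\le Cw$ and, by
Lemma~\ref{lem:sum}(a), $V\sim u$ as $\delta\to\infty$. Finally,
$Q^nu\le Cw$ and $Qw<\infty$, so $QV=\lim Q^{n+1}u=V$ by dominated
convergence. \qed

\section{Upper bound for $\pr_x(\tau>n)$ in the case $p\ge1$}\label{sec:upper}

We use the martingale central limit theorem in the following form
(\cite[Corollary~3.1]{HH} and the Cram\'er--Wold device). For each $m$ let
$\zeta_{m,1},\dots,\zeta_{m,m}$ be martingale differences in $\R^d$ whose
conditional covariance matrices sum to the identity. If
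$\sum_k\e[|\zeta_{m,k}|^2;|\zeta_{m,k}|>\eps]\to0$ for every $\eps>0$, then
$\sum_k\zeta_{m,k}$ converges in law to a standard normal vector.

\begin{lemma}\label{lem:rec}
There are $\theta\in(0,1)$ and $m_0\ge1$ such that, for all $x\in K$ and all
integers $m\ge m_0$, $J\ge1$ and $n\ge Jm$,
\begin{multline}\label{eq:rec}
\pr_x(\tau>n)\le(1-\theta)^J\,\pr_x(\tau>n-Jm)\\
+\max_{1\le j\le J}\pr_x\big(\tau>n-jm,\ \delta(X(n-jm))>\sqrt m\big).
\end{multline}
\end{lemma}

\begin{proof}
Let $y\in K$ with $\delta(y)\le\sqrt m$, and let $z\in\partial K$ be a nearest
point to $y$. Put $t=2\sqrt m/a$. By \eqref{eq:star}, the ball
$B(z-tx_0,2\sqrt m)$ does not meet $K$. It contains $B(y-tx_0,\sqrt m)$, so
\[
\pr_y(\tau\le m)\ge\pr_y\Big(\frac{X(m)-y}{\sqrt m}\in B(-2x_0/a,1)\Big).
\]
By (M2) and (SM), the central limit theorem applies along every sequence of
starting points: the Lindeberg sum is at most $\e[Y^2;Y>\eps\sqrt m]$.
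Hence the right side is at least some $\theta\in(0,1)$ for all $m\ge m_0$,
uniformly in $y$. The Markov property at time $k$ now gives
\[
\pr_x(\tau>k+m)\le(1-\theta)\pr_x(\tau>k)
+\theta\,\pr_x\big(\tau>k,\ \delta(X(k))>\sqrt m\big).
\]
Iterate this $J$ times and use $\sum_{j\ge1}\theta(1-\theta)^{j-1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}(i)]
Since $p\ge1$, (G) gives $u\ge c\delta^p$ and $w\ge c$. By Markov's inequality
and Lemma~\ref{lem:sum}(b), the maximum in \eqref{eq:rec} is at most
$Cw(x)m^{-p/2}$. Fix $J$ with $2^{p/2}(1-\theta)^J\le1/2$, and take
$m=\lfloor n/(2J)\rfloor$. Then $a_n=n^{p/2}\pr_x(\tau>n)$ satisfies
\[
a_n\le\tfrac12a_{n-Jm}+Cw(x),\qquad n\ge2Jm_0.
\]
For $n<2Jm_0$ we have $a_n\le Cw(x)$ because $w\ge c$. Induction on $n$
completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:tau}(ii) and (iii)}\label{sec:limit}

We first prove the limit theorem for test functions dominated by $u$.

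\begin{proposition}\label{prop:limit}
Let $\varphi$ be a Borel function on $K$ that is continuous almost everywhere,
with $\varphi/u$ bounded. Then
\begin{equation}\label{eq:limit}
n^{p/2}\e_x\big[\varphi(X(n)/\sqrt n);\tau>n\big]=\mu(\varphi)V(x)+o(w(x)).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\varphi\in C_c^\infty(K)$. Put
\[
H_t(y)=n^{p/2}\,T_{1-t/n}\varphi(y/\sqrt n),\qquad0\le t\le n.
\]
The left side of \eqref{eq:limit} equals $Q^nH_n(x)$. By \eqref{eq:heat} and
the homogeneity of $u$, we have $|\Delta^kH_t|\le Cn^{-k}u$ for $k\le3$. So
Corollary~\ref{cor:error} applies to $H_t/C$ with $s=\sqrt n$. Since
$\partial_tH_t=-\frac12\Delta H_t$, we also have
\[
\big|H_k-H_{k+1}-\tfrac12\Delta H_{k+1}\big|\le Cu/n^2,\qquad
|H_m-H_0|\le Cu\,m/n.
\]
Therefore
\[
|QH_{k+1}-H_k|\le C\beta+C\eps_nu/n,\qquad \eps_n=\gamma(\sqrt n)+1/n\to0.
\]
Fix $m$, apply $Q^k$ and sum over $m\le k<n$. Lemma~\ref{lem:sum} gives
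\begin{equation}\label{eq:tele}
|Q^nH_n-Q^mH_m|\le C(\eta_m+\eps_n)w.
\end{equation}

By Lemma~\ref{lem:bm} and \eqref{eq:heat} there is a bounded non-decreasing
function $\omega$ with $\omega(0+)=0$ such that
\[
|H_m(y)-\mu(\varphi)u(y)|\le u(y)\big(\omega(|y|/\sqrt n)+Cm/n\big).
\]
With $Z=X(m)-x$, \eqref{eq:growth} now shows that
\[
|Q^mH_m(x)-\mu(\varphi)Q^mu(x)|
\le Cw(x)\,\e_x\Big[(1+|Z|)^q
\Big(\omega\Big(\frac{|x|+|Z|}{\sqrt n}\Big)+\frac mn\Big)\Big].
\]
The vector $Z$ is a sum of $m$ increments whose lengths are stochastically
dominated by $Y$, and $\e Y^q<\infty$. So the laws of $(1+|Z|)^q$ under
$\pr_x$, $x\in K$, are uniformly integrable, and the right side is $o(w(x))$.
Combining this with \eqref{eq:V} and \eqref{eq:tele}, we obtain
\[
|Q^nH_n(x)-\mu(\varphi)V(x)|\le C\eta_mw(x)+o(w(x)).
\]
Letting $m\to\infty$ proves \eqref{eq:limit} for $\varphi\in C_c^\infty(K)$.

For general $\varphi$, take any sequence of pairs $(n,x)$ with $n\to\infty$
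and $|x|/\sqrt n\to0$. Passing to a subsequence, we may assume that
$V(x)/w(x)$ converges to some $\alpha\in[0,\infty)$. By the first part, the
measures
\[
\frac{n^{p/2}}{w(x)}\,u(z)\,\pr_x\big(X(n)/\sqrt n\in dz,\ \tau>n\big)
\]
converge vaguely on $K$ to $\alpha u(z)\mu(dz)$. Their total masses are
$Q^nu(x)/w(x)$. By \eqref{eq:V} these tend to $\alpha$, which is the mass of
the limit. Hence the convergence is weak. The limit is absolutely continuous,
so we may integrate the bounded, almost everywhere continuous function
$\varphi/u$. This gives \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}(ii) and (iii)]
Write
\[
\pi_n(D)=n^{p/2}\pr_x\big(X(n)/\sqrt n\in D,\ \tau>n\big),\qquad
K_\eps=\{z\in K:\delta(z)>\eps\}.
\]
On $K_\eps$ we have $u\ge c\eps^p$. The set $\{\delta=\eps\}$ meets each ray
in $K$ once, so it has measure zero. Thus, if $\partial D$ has measure zero,
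Proposition~\ref{prop:limit} gives
\begin{equation}\label{eq:bulk}
\pi_n(D\cap K_\eps)=\mu(D\cap K_\eps)V(x)+o(w(x)).
\end{equation}
Letting $\eps\to0$ and recalling that $V\le Cw$, we get
\begin{equation}\label{eq:lower}
\pi_n(D)\ge\mu(D)V(x)-o(w(x)).
\end{equation}

For the upper bound fix $J\ge2$ and use \eqref{eq:rec} with
$m=\lfloor n/J^2\rfloor$. The times $k=n-jm$ lie in $[(1-1/J)n,n]$, and
$\sqrt m\ge\sqrt k/(2J)$ for large $n$. Bound the first term in \eqref{eq:rec}
by part (i). Bound the second by \eqref{eq:bulk} at time $k$, with $D=K$ and
$\eps=1/(2J)$. The result is
\[
\pi_n(K)\le(1-1/J)^{-p/2}\big(C(1-\theta)^Jw(x)+\varkappa V(x)+o(w(x))\big),
\]
where $C$ does not depend on $J$. Letting $J\to\infty$, we obtain
$\pi_n(K)\le\varkappa V(x)+o(w(x))$. Together with \eqref{eq:lower} for $D=K$,
this proves (ii). Part (iii) follows from (ii) and from \eqref{eq:lower}
applied to $D$ and to $K\setminus D$. Division gives \eqref{eq:ratio}.
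\end{proof}

\section{Positivity of $V$ and counterexamples}\label{sec:examples}

This section justifies Remark~\ref{rem:form}. It is not used in the proofs above.

\subsection{Positivity}

By Theorem~\ref{thm:V} there is $R_1$ such that $V\ge cw$ on
$\{\delta\ge R_1\}$. Then $V(x)>0$ if and only if the chain started at $x$
visits this set before $\tau$ with positive probability. Sufficiency follows
from $V=Q^nV$. If the set is never visited, then
$Q^nu(x)\le CQ^n\beta(x)\to0$.

Suppose that, for some $N$, the probabilities
$\pr_x(\tau>N,\ \delta(X(N))\ge R_1)$ are bounded away from zero on
$\{\delta<R_1\}$. Then $V=Q^NV$, \eqref{eq:growth} and the tightness of
$X(N)-x$ give $V\ge cw$ on all of $K$. In this case \eqref{eq:ratio} holds
uniformly over all $|x|=o(\sqrt n)$.

\subsection{Counterexamples}

Some lower bound on $V$ is needed in \eqref{eq:ratio}. Let $K=(0,\infty)^2$,
so that $u(x)=x_1x_2$ and $p=2$. Let $\zeta$ be uniform on the three points of
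length $\sqrt2$ with arguments $105^\circ$, $225^\circ$ and $345^\circ$. This
vector is centred, has identity covariance, and always has a negative
coordinate. The walk with steps $\zeta$ therefore leaves $K$ at once from
points near the origin, and $V=0$ there.

Even $V(x)>0$ is not enough for uniformity. For large $n$, change the step
from $x_n=(1/n,1/n)$ as follows. With probability $2^{-n}$ it equals $(n,n)$.
Otherwise it equals $A_n\zeta+b_n$, where $A_n\to\mathrm{Id}$ and $b_n\to0$
are chosen to preserve (M2). Assumption (SM) still holds, and the second
alternative leads out of $K$. Thus $\pr_{x_n}(\tau>n)\le2^{-n}$, while
$V(x_n)=2^{-n}V(x_n+(n,n))\sim2^{-n}n^2$. So
$n\pr_{x_n}(\tau>n)/V(x_n)\to0$.

The condition on $\partial D$ is also needed. For a lattice walk with a fixed
starting point, all values of $X(n)/\sqrt n$ lie in one countable set. Some
compact $D\subset K$ of positive measure avoids that set.

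Finally, conditions imposed only as $\delta(x)\to\infty$ do not make $V$
finite. On $K=(0,\infty)$, let the chain step by $+1$ from $x\le1$, and by
$\pm1$ with equal probabilities from $x>1$. The mean and variance of the step
are $0$ and $1$ whenever $\delta(x)>1$, so (M1) of \cite{DZ} holds. But
$\tau=\infty$ and $\e_x[u(X(n));\tau>n]=\e_xX(n)\to\infty$.

\begin{thebibliography}{99}

\bibitem{BS}
R.~Ba\~nuelos and R.~G. Smits,
Brownian motion in cones,
\emph{Probab. Theory Related Fields} \textbf{108} (1997), 299--319.

\bibitem{Caf}
L.~A. Caffarelli,
A Harnack inequality approach to the regularity of free boundaries. Part I,
\emph{Rev. Mat. Iberoamericana} \textbf{3} (1987), 139--162.

\bibitem{DFZ}
D.~Denisov, W.~FitzGerald and K.~Zhang,
Random walks in Weyl chambers, arXiv:2510.22808.

\bibitem{DW15}
D.~Denisov and V.~Wachtel,
Random walks in cones,
\emph{Ann. Probab.} \textbf{43} (2015), 992--1044.

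\bibitem{DW19}
D.~Denisov and V.~Wachtel,
Alternative constructions of a harmonic function for a random walk in a cone,
\emph{Electron. J. Probab.} \textbf{24} (2019); arXiv:1805.01437.

\bibitem{DW24}
D.~Denisov and V.~Wachtel,
Random walks in cones revisited,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{60} (2024);
arXiv:2112.10244.

\bibitem{DW26}
D.~Denisov and V.~Wachtel,
Fluctuations of discrete-time random walks, arXiv:2602.18081.

\bibitem{DZ}
D.~Denisov and K.~Zhang,
Markov chains in the domain of attraction of Brownian motion in cones,
arXiv:2309.16311 (version of September 2023).

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
Springer, 2001.

\bibitem{HH}
P.~Hall and C.~C. Heyde,
\emph{Martingale Limit Theory and Its Application},
Academic Press, 1980.

\bibitem{JK}
D.~S. Jerison and C.~E. Kenig,
Boundary behavior of harmonic functions in non-tangentially accessible domains,
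\emph{Adv. Math.} \textbf{46} (1982), 80--147.

\bibitem{Khi}
A.~Khintchine,
\emph{Asymptotische Gesetze der Wahrscheinlichkeitsrechnung},
Springer, 1933.

\bibitem{Lin}
J.~W. Lindeberg,
Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung,
\emph{Math. Z.} \textbf{15} (1922), 211--225.

\bibitem{McC}
T.~R. McConnell,
Exit times of $N$-dimensional random walks,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{67} (1984), 213--233.

\bibitem{Var}
N.~Th. Varopoulos,
Potential theory in conical domains, I and II,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{125} (1999), 335--384,
and \textbf{129} (2000), 301--319.

\end{thebibliography}

\end{document}
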